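\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short construction of free boundary minimal annuli]{A short construction of immersed free boundary minimal annuli in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal annuli, free boundary, spherical curvature lines, elliptic functions}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez, Hauswirth and Mira that the unit ball of $\R^3$ contains infinitely many non-rotational immersed free boundary minimal annuli with spherical curvature lines and prismatic symmetry. The proof rests on Liouville's theorem for elliptic functions, two explicit inequalities and the intermediate value theorem. It needs no degenerate limit of surfaces and no numerical computation, and it yields an annulus for every rational period in an explicit interval.
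\end{abstract}

\maketitle

\section{Introduction}

A compact minimal surface immersed in the closed unit ball $\B^3\subset\R^3$ has \emph{free boundary} if its boundary lies in $\partial\B^3$ and it meets this sphere at a right angle. Nitsche \cite{Nit} showed that all such disks are flat. The corresponding question for annuli, which goes back to the same work, is whether the \emph{critical catenoid} is the only example.

For embedded annuli, uniqueness was conjectured by Fraser and Li \cite{FL} and recently proved by Chodosh and Gianocca \cite{CG} and by Parise and Zhu \cite{PZ}. For immersed annuli it fails, by the main theorem of Fern\'andez, Hauswirth and Mira \cite[Theorem 1.1]{FHM}. We give a short, self-contained proof of their theorem, in the following more precise form.

\begin{theorem}\label{main}
For every irreducible fraction $m/n\in(1/2,1/\sqrt3)$ there is a free boundary minimal annulus $\Sigma_{m/n}$ immersed in $\B^3$ such that:
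\begin{enumerate}
\item $\Sigma_{m/n}$ is foliated by spherical curvature lines. The central one lies in the plane $x_3=0$, regarded as a sphere of infinite radius, and has rotation index $m$.
\item $\Sigma_{m/n}$ is preserved by the rotation of angle $2\pi/n$ about the $x_3$-axis and by the reflections in $x_2=0$ and $x_3=0$. The last one swaps the two boundary curves.
\item $\Sigma_{m/n}$ is not rotational. It is not embedded, and does not cover an embedded surface.
\end{enumerate}
Different fractions give non-congruent immersions, and their images form infinitely many congruence classes.
\end{theorem}

Minimal surfaces with spherical curvature lines were determined by Dobriner \cite{D} and Wente \cite{W}. The proof in \cite{FHM} starts from Wente's theory. It locates the orthogonal spheres by a phase space analysis of a Hamiltonian system, integrates that system in a catenoidal limit to obtain a curve of free boundary strips, and then evaluates elliptic functions numerically to show that the period varies along the curve. Related constructions for constant mean curvature and for hyperbolic balls appear in \cite{CFM,Ce}. Independently, Kapouleas and McGrath \cite{KM} obtained non-rotational immersed annuli by a PDE gluing method, which is not based on spherical curvature lines.

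The surfaces used here are those of \cite{FHM}, and several ideas come from that paper. These are the half-period shift in the Weierstrass data, the period integral, the use of the monotone motion of the centers (which rests on a formula of Wente) to put both boundary curves on one sphere, and the search for a change of sign along a level curve of the period. The last is done in \cite[Section 7.3]{FHM} for the period $3/5$, with one sign taken from the catenoidal limit and the other found numerically.

There are two simplifications. First, we integrate the horizontal part of the Weierstrass data in closed form, and continue each curvature line to complex values of its parameter. Its sphere, the motion of the center and the variation of the contact angle can then be read off at a single pole. This replaces Wente's theory and the Hamiltonian system. The pole cancellation is the classical way of proving addition theorems \cite[Chapter XX]{WW}; for explicit formulas of a similar kind in the case of planar curvature lines, see \cite{BHS}.

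Second, both signs follow from exact inequalities. The family depends on parameters $a>b>0$, and the free boundary condition is the vanishing of a continuous function $\fs(a,b)$. We show that
\[
\fs>0\quad\text{if } a+b\le 1,\qquad\qquad \fs<0\quad\text{if } a-b\ge 1,
\]
and that every level curve of the period with value in $(1/2,1/\sqrt3)$ meets both regions.

The paper is organized as follows. Section \ref{sec:strips} defines the surfaces, Section \ref{sec:spheres} studies their spherical curvature lines, and Section \ref{sec:period} their period. Theorem \ref{main} is proved in Section \ref{sec:proof}. In Section \ref{sec:discussion}, which is not needed for the theorem, we enlarge the interval of periods.

\section{A family of minimal strips}\label{sec:strips}

\subsection{Elliptic data}
Fix $a>b>0$ and write
\[
q(x):=(1-ax)(1-bx)(1+x)=1-hx+\delta x^2+kx^3,\qquad h=a+b-1,\quad k=ab.
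\]
The substitution $kx=4y-\delta/3$ puts the equation $x'^2=q(x)$ in Weierstrass normal form, with three distinct real roots. By the classical theory of this case \cite[Chapter XX]{WW}, the associated function $\wp$ has a rectangular period lattice $\Lambda=2L\Z+2iT\Z$, with $L,T>0$, and $\phi(z):=\frac1k\big(4\wp(z+L)-\frac\delta3\big)$ has the following properties.
\begin{enumerate}
\item[(P1)] $\phi$ is even, $\Lambda$-periodic, real on both axes, and $\phi'^2=q(\phi)$. Its poles are the points of $L+\Lambda$, and $k\phi(z)=4(z-z_0)^{-2}+O(1)$ near each pole $z_0$.
\item[(P2)] $\phi(u)$ increases strictly from $1/b$ to $+\infty$ for $u\in[0,L)$, and $\phi(iv)$ decreases strictly from $1/b$ to $1/a$ for $v\in[0,T]$.
\end{enumerate}
In particular, $\phi|_{(-L,L)}$ is the maximal solution of
\begin{equation}\label{ode}
2\phi''=q'(\phi),\qquad \phi(0)=1/b,\qquad \phi'(0)=0,
\end{equation}
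and we have the identity
\begin{equation}\label{ident}
2\phi'^2-2\phi\phi''=2q(\phi)-\phi\,q'(\phi)=2-h\phi-k\phi^3.
\end{equation}

Since $q(0)=1$, we have $\phi'=\pm1$ at each zero of $\phi$. So the poles of $1/\phi$ are simple with residue $\pm1$, and
\[
g(z):=\exp\int_0^z\frac{d\nu}{\phi(\nu)}
\]
is meromorphic on $\C$. It has a simple zero or a simple pole at each zero of $\phi$, and no other zeros or poles. Moreover $g(-z)=1/g(z)$, and $g(z+\ell)=g(\ell)g(z)$ for $\ell\in\Lambda$. On $[-L,L]$ the function $g$ is positive and strictly increasing. Define
\begin{equation}\label{ABC}
A:=g\Big(\frac{2+2\phi'}{\phi}-h\Big),\qquad
B:=\frac1g\Big(\frac{2-2\phi'}{\phi}-h\Big),\qquad
C(z):=k\int_0^z\phi(\nu)\,d\nu .
\end{equation}
These functions are meromorphic on $\C$ (note that $\phi$ has no residues) and real on $\R$. Also, $B(z)=A(-z)$ and $C$ is odd.

\begin{lemma}\label{lem:ABC}
We have $A'=k\phi g$ and $B'=-k\phi/g$. The functions $A,B,C$ are holomorphic outside $L+\Lambda$. At $L$ they have simple poles, with residues $-4g(L)$, $4/g(L)$ and $-4$.
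\end{lemma}

\begin{proof}
By $g'=g/\phi$ and \eqref{ident},
\[
A'=\frac{g}{\phi^2}\big(2-h\phi+2\phi\phi''-2\phi'^2\big)=k\phi g,
\]
and then $B'(z)=-A'(-z)=-k\phi(z)/g(z)$. The rest follows from (P1), since the poles of $g$ and $1/g$ are cancelled by zeros of $\phi$.
\end{proof}

\subsection{The immersion and its symmetries}
Write $z=u+iv$ and $\R^3=\C\times\R$. On the strip $|u|<L$ define
\begin{equation}\label{psi}
\psi(u,v):=\Big(\frac{A(z)+\overline{B(z)}}{2},\ \operatorname{Re}C(z)\Big).
\end{equation}

\begin{lemma}\label{lem:psi}
The map $\psi$ is a conformal minimal immersion. Its metric $\lambda^2|dz|^2$ and its unit normal $N$ are given by
\begin{equation}\label{metric}
\lambda=\frac{k|\phi|}{2}\Big(|g|+\frac1{|g|}\Big),\qquad N=\frac{(2g,\,1-|g|^2)}{1+|g|^2}.
\end{equation}
The coordinate curves are curvature lines, with
\begin{equation}\label{rodrigues}
N_u=-k\lambda^{-2}\psi_u,\qquad N_v=k\lambda^{-2}\psi_v.
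\end{equation}
The changes $v\mapsto -v$ and $u\mapsto -u$ act on $\psi$ as the reflections in $x_2=0$ and $x_3=0$, respectively. The change $v\mapsto v+2T$ acts as the rotation about the $x_3$-axis of angle $2\pi\Per(a,b)$, where
\begin{equation}\label{per}
\Per(a,b):=\frac1\pi\int_0^T\frac{dv}{\phi(iv)}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ABC}, in the coordinates $(x_1,x_2,x_3)$,
\[
\psi_z=\frac{k\phi}{4}\big(g-g^{-1},\,-i(g+g^{-1}),\,2\big).
\]
This is a holomorphic null vector, orthogonal to $N$, with $2|\psi_z|^2=\lambda^2$. It never vanishes, because at a zero of $\phi$ one of $\phi g$, $\phi/g$ is non-zero. Differentiating, we get $\langle\psi_{zz},N\rangle=k\phi g'/(2g)=k/2$. So the second fundamental form is $k(du^2-dv^2)$, which gives \eqref{rodrigues}.

The reflections follow from \eqref{psi}, since $A,B,C$ are real on $\R$, $B(z)=A(-z)$ and $C$ is odd. Finally, $z\mapsto z+2iT$ multiplies both $A$ and $\overline B$ by $g(2iT)=e^{2\pi i\Per(a,b)}$, and adds an imaginary constant to $C$.
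\end{proof}

We will use the \emph{profile curve} $v=0$ several times. For $u\in(-L,L)$ put $\sigma:=\log g$ and $r:=(A+B)/2$. Then
\begin{equation}\label{profile}
\psi(u,0)=(r,0,C),\quad N(u,0)=\frac{(1,0,-\sinh\sigma)}{\cosh\sigma},\quad r'=C'\sinh\sigma,\quad r(0)=1+b-a.
\end{equation}

\section{The spherical curvature lines}\label{sec:spheres}

Let $e_3=(0,0,1)$, and for $u\in(0,L)$ set
\[
G(u):=g(L)\,g(2u-L)=\frac{g(L)}{g(L-2u)}>1.
\]

\begin{proposition}\label{pro:center}
For each $u\in(0,L)$ the curve $v\mapsto\psi(u,v)$ lies in a sphere with center $c(u)e_3$, where
\begin{equation}\label{cprime}
c'(u)=\frac k2\,\phi(2u-L)\Big(G(u)+2+\frac1{G(u)}\Big).
\end{equation}
In particular, $c$ is an increasing diffeomorphism from $(0,L)$ onto $\R$.
\end{proposition}

\begin{proof}
Fix $u$ and put $w:=2u-z$, so that $w=\bar z$ on the line $\operatorname{Re}z=u$. On this line, $2\psi_3$ and $4|\psi|^2$ agree with the meromorphic functions
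\[
Y(z):=C(z)+C(w),\qquad Q(z):=\big(A(z)+B(w)\big)\big(A(w)+B(z)\big)+Y(z)^2.
\]
Replacing $z$ by $z+\ell$, with $\ell\in\Lambda$, replaces $w$ by $w-\ell$. This leaves $Y$ unchanged, and multiplies the two factors in $Q$ by $g(\ell)$ and $1/g(\ell)$. So $Y$ and $Q$ are elliptic. Modulo $\Lambda$, their only possible poles are $z=L$ and $z=2u-L$. These two points are distinct, and they are exchanged by the involution $z\mapsto w$, which preserves $Y$ and $Q$.

With $H:=AB+C^2$ we have
\[
Q(z)=H(z)+H(w)+A(z)A(w)+B(z)B(w)+2C(z)C(w).
\]
By Lemma \ref{lem:ABC}, the coefficient of $(z-L)^{-2}$ in $H$ is $-16+16=0$. Hence $Q$ has at most a simple pole at $L$, while $Y$ has a simple pole there with residue $-4$. Therefore $Q-4cY$ is regular at $L$ for the real number
\[
c=c(u):=-\frac1{16}\Res_LQ=\frac14\Big(g(L)A-\frac{B}{g(L)}+2C\Big)(2u-L)-\frac1{16}\Res_LH .
\]
By symmetry $Q-4cY$ is also regular at $2u-L$, so it is constant by Liouville's theorem. Thus $|\psi|^2-2c\psi_3$ does not depend on $v$, which is the first claim.

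Since $\Res_LH$ does not depend on $u$, Lemma \ref{lem:ABC} gives \eqref{cprime}. In particular $c'(u)\ge2k\phi(2u-L)>0$, and by (P1) this lower bound is not integrable at either end of $(0,L)$.
\end{proof}

Let $R(u)>0$ be the radius of this sphere. The vector $\psi-ce_3$ is orthogonal to $\psi_v$, hence to $N_v$. So, as in Joachimsthal's theorem, the function
\[
\eta(u):=\langle\psi(u,v)-c(u)e_3,\,N(u,v)\rangle
\]
does not depend on $v$. The surface meets the sphere orthogonally if and only if $\eta(u)=0$.

\begin{proposition}\label{pro:eta}
The function $\eta$ is strictly increasing on $(0,L)$, and $\eta(u)\to1-a-b$ as $u\to0$.
\end{proposition}

\begin{proof}
By \eqref{rodrigues}, $\eta'+c'N_3=-k\lambda^{-1}\langle\psi-ce_3,\psi_u/\lambda\rangle$. Since $\psi-ce_3$ has length $R$ and lies in the span of the orthonormal vectors $\psi_u/\lambda$ and $N$, we obtain
\begin{equation}\label{square}
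(\eta'+c'N_3)^2=\frac{k^2(R^2-\eta^2)}{\lambda^2}.
\end{equation}
Fix $u$, let $w=2u-z$ as before, and put $\Gamma(z):=g(z)g(w)$. By \eqref{metric}, on the line $\operatorname{Re}z=u$,
\[
N_3=\frac{1-\Gamma}{1+\Gamma},\qquad \lambda^2=\frac{k^2}{4}\,\phi(z)\phi(w)\,\frac{(1+\Gamma)^2}{\Gamma}.
\]
After these substitutions both sides of \eqref{square} are meromorphic in $z$, so they agree on all of $\C$. Let $z\to L$. Then $\Gamma\to G(u)>1$, $\phi(w)\to\phi(2u-L)>0$ and $\phi(z)\to\infty$, so the right side of \eqref{square} tends to zero. Hence
\[
\eta'=\frac{G-1}{G+1}\,c'>0.
\]

As $u\to0$ we have $G\to1$ and $u^2k\phi(2u-L)\to1$. So $u^2c'(u)\to2$ by \eqref{cprime}, and therefore $u\,c(u)\to-2$. Also $\sigma(u)/u\to1/\phi(0)=b$. Evaluating $\eta$ on the profile curve \eqref{profile}, we get
\[
\eta=\frac{r-C\sinh\sigma}{\cosh\sigma}+c\tanh\sigma\longrightarrow(1+b-a)-2b=1-a-b.\qedhere
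\]
\end{proof}

\section{Level curves of the period}\label{sec:period}

\begin{lemma}\label{lem:per}
For each $\kappa\in(1/2,1)$ there is a continuous function $b_\kappa:[0,1]\to(0,\infty)$ such that $b_\kappa(0)=\kappa^2/(1-\kappa^2)$ and
\[
\Per\big(b_\kappa(t)+t,\,b_\kappa(t)\big)=\kappa\qquad\text{for all } t\in(0,1].
\]
\end{lemma}

\begin{proof}
By (P1) and (P2), the function $x(v)=1/\phi(iv)$ increases from $b$ to $a$ on $[0,T]$, and
\[
x'^2=-x^4q(1/x)=x(1+x)(a-x)(x-b).
\]
Substituting $x=b+(a-b)\sin^2\theta$ in \eqref{per}, we find $\Per(a,b)=P(b,a-b)$, where
\[
P(b,t):=\frac2\pi\int_0^{\pi/2}\sqrt{\frac{b+t\sin^2\theta}{1+b+t\sin^2\theta}}\;d\theta .
\]
The function $P$ is continuous on $[0,\infty)^2$, strictly increasing in each variable, and tends to $1$ as $b\to\infty$. For $t\in[0,1]$,
\[
P(0,t)\le P(0,1)=\frac2\pi\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{\sqrt{2-\cos^2\theta}}=\frac2\pi\arcsin\frac1{\sqrt2}=\frac12 .
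\]
So $P(b,t)=\kappa$ has a unique solution $b=b_\kappa(t)>0$, which is continuous in $t$ by the strict monotonicity in $b$. Its value at $t=0$ follows from $P(b,0)=\sqrt{b/(1+b)}$.
\end{proof}

\section{Construction of the annuli: proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The support map}
We now select the sphere that is centered at the origin.

\begin{definition}
For $a>b>0$, let $\tau=\tau(a,b)\in(0,L)$ be the unique zero of $c$. The \emph{support map} is $\fs(a,b):=\eta(\tau)$. It is the constant value of $\langle\psi,N\rangle$ along $u=\tau$.
\end{definition}

\begin{proposition}\label{pro:signs}
The map $\fs$ is continuous. It is positive if $a+b\le1$, and negative if $a-b\ge1$.
\end{proposition}

\begin{proof}
Proposition \ref{pro:eta} gives $\fs>1-a-b$, and hence the first sign. For the second, let $S:=r-C\sinh\sigma$. By \eqref{profile},
\begin{equation}\label{S}
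\fs=\frac{S(\tau)}{\cosh\sigma(\tau)},\qquad S(0)=1+b-a,\qquad S'=-\frac{C\cosh\sigma}{\phi}<0\ \text{ on }(0,L).
\end{equation}
So $\fs<0$ if $a-b\ge1$.

To prove continuity, differentiate $\langle\psi-ce_3,\psi_v\rangle=0$ in $v$, use $\psi_{vv}=-\psi_{uu}$, and set $v=0$. Since $C''=k\phi'>0$ on $(0,L)$, this gives
\begin{equation}\label{creal}
c=C+\frac{rr''-(k\phi\cosh\sigma)^2}{k\phi'}.
\end{equation}
By continuous dependence on parameters in \eqref{ode}, the set $\{(a,b,u):0<u<L(a,b)\}$ is open, and $\sigma$, $S$ and the right side of \eqref{creal} are continuous on it. As $c$ is strictly increasing in $u$, its zero $\tau$ is continuous in $(a,b)$. By \eqref{S}, so is $\fs$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\kappa=m/n\in(1/2,1/\sqrt3)$. Consider the path
\[
(a,b)=\big(b_\kappa(t)+t,\,b_\kappa(t)\big),\qquad 0<t\le1,
\]
of Lemma \ref{lem:per}, along which $\Per=\kappa$. As $t\to0$ we have $a+b\to2\kappa^2/(1-\kappa^2)<1$, so $\fs>0$ for small $t$. At $t=1$ we have $a-b=1$, so $\fs<0$. Hence $\fs(a,b)=0$ at some point of the path. Fix such a point.

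By Lemma \ref{lem:psi}, $\psi$ is $2nT$-periodic in $v$. Let $\Sigma_{m/n}$ be the immersed minimal annulus
\[
\frac{\psi}{R(\tau)}:\ [-\tau,\tau]\times(\R/2nT\Z)\longrightarrow\R^3 .
\]
Since $c(\tau)=\eta(\tau)=0$, the curve $u=\tau$ lies in $\partial\B^3$, and the annulus is orthogonal to $\partial\B^3$ along it. By reflection in $x_3=0$, the same holds for $u=-\tau$. The function $|\psi|^2$ is strictly subharmonic, so the interior of the annulus lies in the open ball. Thus $\Sigma_{m/n}$ is a free boundary minimal annulus in $\B^3$.

Item (2) follows from Lemma \ref{lem:psi}, as $m$ and $n$ are coprime. The $v$-curves with $u\ne0$ are spherical curvature lines, by Proposition \ref{pro:center} and reflection. Up to the scale factor, the central one is the planar curve $\gamma(v):=A(iv)$, and
\[
\gamma'(v)=ik\,\phi(iv)\exp\Big(i\int_0^v\frac{dy}{\phi(iy)}\Big).
\]
So $\gamma$ has rotation index $n\kappa=m$, which completes item (1).

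The curvature of $\gamma$ is $1/(k\phi(iv)^2)$, which is not constant. A non-flat rotational minimal surface is part of a catenoid, whose closed curvature lines are circles. So $\Sigma_{m/n}$ is not rotational. Since $1/2<m/n<1$, we have $m\ge2$. A simple closed plane curve has rotation index $\pm1$, so $\gamma$ is not simple and $\Sigma_{m/n}$ is not embedded.

Suppose that the image of $\Sigma_{m/n}$ were an embedded surface. It is transverse to $x_3=0$ along $\gamma$, so $\gamma$ would cover a simple closed curve $m$ times. However, by \eqref{ABC} and $\phi'^2=q(\phi)$,
\[
|\gamma(v)|^2=A(iv)B(iv)=h^2-4\delta-4k\phi(iv).
\]
This is maximal exactly at the $n$ parameters $v=(2j+1)T$, $0\le j<n$, and their images $e^{2\pi ijm/n}\gamma(T)$ are distinct. So $\gamma$ passes through $\gamma(T)$ only once, a contradiction. This proves item (3).

A congruence between two of these immersions induces a conformal diffeomorphism of flat cylinders, which preserves the middle circles. The curve $\gamma$ determines $m$ as its rotation index and $n$ as the number of maxima of its curvature. So different fractions give non-congruent immersions. Finally, the symmetry group of the image of $\Sigma_{m/n}$ is compact and contains no circle of rotations, so it is finite. Its order is at least $n$, and $n$ is unbounded, so the images form infinitely many congruence classes. \qed

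\section{Further examples and discussion}\label{sec:discussion}

Theorem \ref{main} applies, for instance, to the periods $m/(2m-1)$ with $m\ge4$, the first being $4/7$. For irrational $\kappa\in(1/2,1/\sqrt3)$ the same argument gives free boundary minimal strips that do not close up.

The bound $1/\sqrt3$ was used only to obtain $\fs>0$ for small $t$. It can be improved at the price of one limit computation. Let $s_0>1$ be the positive solution of $s_0=\coth s_0$, and put
\[
F(p):=(p^2-1)s_0+\frac2{s_0}-2p\coth(ps_0).
\]
Then $F(1)<0$, $F(2)=s_0>0$, and $F'(p)>2\big(ps_0-\coth(ps_0)\big)\ge0$ for $p\ge1$. So $F$ has a unique zero $p^*\in(1,2)$. Let $\kappa^*:=1/p^*$.

\begin{proposition}\label{pro:more}
Theorem \ref{main} also holds for all irreducible fractions $m/n\in(1/2,\kappa^*)$.
\end{proposition}

\begin{proof}
Let $\kappa=m/n$, $p:=1/\kappa>p^*$, $b_0:=b_\kappa(0)=1/(p^2-1)$ and $s:=b_0u$. We must show that $\fs>0$ for small $t$ along the path of Lemma \ref{lem:per}. For $a=b=b_0$ the solution of \eqref{ode} is constant. So, as $t\to0$, we have $L\to\infty$ and, locally uniformly in $u$,
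\[
\phi\to1/b_0,\qquad\phi'\to0,\qquad\sigma\to s,\qquad C\to s,\qquad r\to\cosh s .
\]
The function $y=\phi'/t$ solves $2y''=q''(\phi)y$ with $y(0)=0$ and $2y'(0)=1+1/b$, and $q''(\phi)\to2p^2b_0^2$. Hence $\phi''/\phi'\to pb_0\coth(ps)$ for $u>0$.

By \eqref{ABC} and \eqref{profile}, $r=(2/\phi-h)\cosh\sigma+2(\phi'/\phi)\sinh\sigma$ and $r''=k\phi'\sinh\sigma+k\cosh\sigma$. Together with \eqref{ident}, these turn \eqref{creal} into
\begin{align*}
c&=C+r\sinh\sigma+\frac{2}{\phi}\sinh\sigma\cosh\sigma+2\Big(\frac{\phi'}{\phi}-\frac{\phi''}{\phi'}\Big)\cosh^2\sigma\\
&\longrightarrow\ s+(1+2b_0)\sinh s\cosh s-2pb_0\coth(ps)\cosh^2s .
\end{align*}
At $s=s_0$ the limit equals $b_0F(p)\cosh^2s_0>0$, so it is also positive at some $s_1\in(0,s_0)$. Therefore $\tau<s_1/b_0$ for small $t$. By \eqref{S}, $S(\tau)>S(s_1/b_0)\to\cosh s_1-s_1\sinh s_1>0$, and so $\fs>0$ for small $t$.
\end{proof}

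Numerically $\kappa^*\approx0.6662$; this value is not used in any proof. It agrees, to the digits given there, with the upper end of the interval of periods for which examples were predicted in \cite[Section 7.3]{FHM}. Our argument does not decide whether $\fs$ has only one zero on each level curve, nor whether it has zeros with period outside $(1/2,\kappa^*)$.

\end{document}
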